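\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}

\title{Stabilization of Heegaard splittings: a short algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachman's three theorems on Heegaard splittings that stay inequivalent through many stabilizations. For genus $n$ splittings we obtain the lower bound $n-2$ for reversing an orientation, $n-3$ in a manifold with torus boundary, and $\lfloor n/2\rfloor-2$ for unoriented splittings of a closed manifold. The obstruction is already present in the fundamental group, where it is detected by a single Stiefel--Whitney class.
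\end{abstract}

\maketitle

\section{Introduction.}

To {\it stabilize} a Heegaard splitting is to add an unknotted handle to it. Reidemeister \cite{reidemeister} and Singer \cite{singer} showed that any two splittings of a closed, orientable 3-manifold become isotopic after enough stabilizations. The Stabilization Conjecture predicted that stabilizing the splitting of larger genus once is always enough. It was disproved by Hass, Thompson and Thurston \cite{HTT}, by Bachman \cite{bachman}, and by Johnson \cite{johnson, johnson2}, whose argument was refined by Takao \cite{takao}.

Our aim is to prove the three main theorems of \cite{bachman} by elementary means. We establish them in the following form.

\medskip

\noindent {\bf Theorem \ref{t:Flip}.} {\it Let $n \ge 4$. Some closed, orientable 3-manifold has a genus $n$ splitting $H$ such that at least $n-2$ stabilizations are needed to make $H$ equivalent to its reverse.}

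\medskip

\noindent {\bf Theorem \ref{t:Torus}.} {\it Let $n \ge 5$. Some compact, orientable 3-manifold bounded by a torus has two genus $n$ splittings that need at least $n-3$ stabilizations to become isotopic.}

\medskip

\noindent {\bf Theorem \ref{t:Closed}.} {\it Let $n \ge 8$. Some closed, orientable 3-manifold has two genus $n$ splittings that need at least $\lfloor n/2 \rfloor -2$ stabilizations to become isotopic as unoriented surfaces.}

\medskip

The bounds in \cite{bachman}, for the same ranges of $n$, are $n-2$, $n-4$ and $\frac12 n-3$. We do not recover the slightly better additive constants of \cite{HTT, johnson, takao}. Our second and third families are connected sums, as Takao's examples are, whereas Bachman builds his by gluing along incompressible surfaces.

Each of the earlier proofs has to control the surfaces that occur on the way from one splitting to the other. In \cite{HTT} this is done with negatively curved metrics, families of harmonic maps and isoperimetric inequalities. In \cite{johnson, johnson2, takao} it is done with generic families of Rubinstein--Scharlemann graphics and splittings of high Hempel distance. In \cite{bachman} it is done with critical surfaces, sequences of generalized Heegaard splittings and a barrier theorem. Here no such control is needed. All we retain from an isotopy is a sequence of Nielsen moves between two generating tuples of the fundamental group, and the only outside results we use are textbook facts.

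The idea is as follows. We choose a gluing map for which the generators of the two handlebodies are related, in a family of representations, by a family $A$ of invertible real $N \times N$ matrices. Here $N=(n-2)d$, where $d$ is the dimension of the representations. An equivalence after $k$ stabilizations yields a family $D$ of invertible $kd \times kd$ matrices such that $A \oplus D$ is null-homotopic. We take $A$ homotopic to the family of all reflections of $\RR^N$. A Stiefel--Whitney class then forces $kd \ge N$.

Several ingredients have a history. Lustig and Moriah \cite{LM1, LM2} distinguished Heegaard splittings by converting Nielsen moves into row operations on Fox matrices. Our Lemma \ref{l:RowOperations} is that conversion, written in the manner of Magnus \cite{magnus}. Generating tuples that remain Nielsen inequivalent after many stabilizations were found by Evans \cite{evans} in metabelian groups, by module-theoretic methods, and by Kapovich and Weidmann \cite{KW} in small cancellation groups. The work of Lustig--Moriah and Evans is the closest to ours in method. Topological obstructions to stability over rings of functions appear in Vaserstein \cite{vaserstein}, and the family of reflections is a classical tool in the study of Stiefel manifolds \cite[Chapter IV]{SE}. Homotopy arguments on families of representations go back to Gerstenhaber and Rothaus \cite{GR}, and were recently applied to Andrews--Curtis moves by Sadofschi Costa \cite{SC}. The production of elementary matrices from mapping classes in Section \ref{s:Gluing} is in the spirit of \cite{looijenga, GLLM}. We do not rely on any theorem from the works named in this paragraph.

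Section \ref{s:Tuples} recalls how a splitting determines a generating tuple. The matrix $A$ is built in Section \ref{s:Families}, the representations in Section \ref{s:Representation}, and the gluing map in Section \ref{s:Gluing}. Section \ref{s:Bounds} derives all three theorems from one lemma.

\section{Heegaard splittings and generating tuples}
\label{s:Tuples}

The material in this section is standard. All 3-manifolds are compact, connected and oriented.

\begin{dfn}
A {\it splitting} of $M$ is a closed, transversally oriented surface $H$ that cuts $M$ into a handlebody $V$, lying below $H$, and a compression body containing $\partial M$, lying above. Two splittings are {\it equivalent} if an ambient isotopy carries one to the other and respects the transverse orientations. When $M$ is closed both sides are handlebodies, and the {\it reverse} $\overline H$ is the same surface with the opposite orientation.
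\end{dfn}

\begin{dfn}
A {\it Nielsen move} on a tuple $(x_1,\dots,x_\ell)$ of group elements exchanges two entries, inverts an entry, or replaces $x_i$ by $x_ix_j$ for some $j \ne i$. We write $\xx \sim \xx'$ if the two tuples differ by a sequence of such moves, and $(\xx,1^k)$ for the result of appending $k$ trivial entries to $\xx$.
\end{dfn}

\begin{dfn}
A {\it tuple of} the splitting $H$ is the image in $\pi_1(M)$ of a free basis of $\pi_1(V)$, where $V$ is joined to the basepoint by any path.
\end{dfn}

\begin{lem}
\label{l:Nielsen}
Let $\xx$ and $\xx'$ be tuples of splittings $H$ and $H'$ of $M$. If the $k$-fold stabilizations of $H$ and $H'$ are equivalent, then $(\xx,1^k) \sim (\xx',1^k)$.
\end{lem}

\begin{proof}
By Nielsen's theorem \cite{nielsen}, any two bases of a finitely generated free group differ by Nielsen moves. A change of path, or an ambient isotopy, conjugates the whole tuple by one element of $\pi_1(M)$. Since $\pi_1(V) \to \pi_1(M)$ is onto, this too is a change of basis. Finally, a stabilization attaches a 1-handle to $V$ inside a ball, and so appends a trivial entry.
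\end{proof}

Let $H_1$ and $H_2$ be splittings of $M_1$ and $M_2$, with $M_1$ closed. Form $M_1 \# M_2$ using balls that meet the $H_i$ in equatorial disks, matching lower hemispheres. This produces a splitting $H_1 \# H_2$. Concatenating tuples of $H_1$ and $H_2$ gives a tuple of it in $\pi_1(M_1)*\pi_1(M_2)$. An isotopy of $M_1$ that turns the ball upside down, fixing a basepoint at its center, lets us form $\overline H_1 \# H_2$ in the same manifold, with the same identification of its fundamental group.

\section{Families of matrices}
\label{s:Families}

Fix an integer $g \ge 4$, which will be the genus of our basic example, and set
\[m=g-2, \qquad d=4m+5, \qquad N=md, \qquad Y=\RR{\rm P}^{N-1}.\]
Let $C(Y)$ be the ring of continuous real functions on $Y$. We identify an invertible $K \times K$ matrix over $C(Y)$ with a map $Y \to \GL_K(\RR)$. Let $r:Y \to \GL_N(\RR)$ send each line to the orthogonal reflection that negates it.

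\begin{dfn}
Given $B:Y \to \GL_K(\RR)$, let $\xi_B$ be the vector bundle over $Y \times S^1$ obtained from $Y \times [0,1] \times \RR^K$ by gluing $(y,1,v)$ to $(y,0,B(y)v)$. We denote its $N$th Stiefel--Whitney class by
\[\nu(B) \in H^N(Y \times S^1;\ZZ/2)=\ZZ/2.\]
\end{dfn}

The next proof uses only the axioms for these classes \cite[\S 4]{MS}.

\begin{lem}
\label{l:Class}
The class $\nu(B)$ depends only on the homotopy class of $B$. Furthermore,
\begin{enumerate}
\item $\nu(B)=0$ if $B$ is constant, or if $K<N$;
\item $\nu \begin{pmatrix} B & * \\ 0 & D \end{pmatrix}=\nu(B)+\nu(D)$;
\item $\nu(r)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Homotopic maps give isomorphic bundles. If $B$ is constant then $\xi_B$ is pulled back from $S^1$, and $N \ge 2$. If $K<N$ then $\xi_B$ has rank less than $N$. This proves (1).

Write $H^*(Y \times S^1;\ZZ/2)=(\ZZ/2)[\omega,\theta]/(\omega^N,\theta^2)$. As $\xi_B$ is trivial over $Y \times \{0\}$, its total class has the form $w(\xi_B)=1+\theta c_B$. In (2) the upper right block can be scaled to zero, after which the bundle is $\xi_B \oplus \xi_D$. Its total class is $(1+\theta c_B)(1+\theta c_D)=1+\theta(c_B+c_D)$.

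For (3), let $\gamma$ and $\eta$ be the pullbacks of the tautological line bundle on $Y$ and the M\"obius bundle on $S^1$. Since $r$ is $-1$ on $\gamma$ and $+1$ on $\gamma^\perp$, we have $\xi_r=(\gamma \otimes \eta) \oplus \gamma^\perp$. Therefore
\[w(\xi_r)=\frac{1+\omega+\theta}{1+\omega}=1+\theta(1+\omega+\dots+\omega^{N-1}). \qedhere\]
\end{proof}

We now replace $r$ by a matrix over a ring with few generators.

\begin{lem}
\label{l:Matrix}
There are a unital subring $R \subset C(Y)$ generated by $2N$ functions and a matrix $A \in \GL_N(R)$ with $\nu(A)=1$.
\end{lem}

\begin{proof}
For a unit vector $(y_1,\dots,y_N)$, let $f_1,\dots,f_{2N-1}$ be the coefficients of the polynomial $(y_1+y_2X+\dots+y_NX^{N-1})^2$. These are functions on $Y$. They separate points, because a real polynomial is determined up to sign by its square. By the Stone--Weierstrass theorem, some matrix $A_0$ over $\mathbb Q[f_1,\dots,f_{2N-1}]$ satisfies $\|A_0(y)-r(y)\|<1$ in operator norm for all $y$. As $r(y)$ is orthogonal, the straight-line homotopy from $r$ to $A_0$ stays in $\GL_N(\RR)$. Let $A$ be a positive integer multiple of $A_0$ that clears its denominators, and let $R=\ZZ[f_1,\dots,f_{2N-1},1/\det A]$.
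\end{proof}

Fix such $R$ and $A$, and let $S$ be the ring of $d \times d$ matrices over $R$. Cutting $A$ into $d \times d$ blocks, we also regard it as an element of $\GL_m(S)$.

\section{A representation of the free group}
\label{s:Representation}

Let $F$ be the free group on $s$ and $t$. Let $\lambda \mapsto \overline\lambda$ be the anti-automorphism of $\ZZ F$ that inverts each element of $F$. Denote the matrix units of $S$ by $E_{ij}$, and put
\[P=\sum_{i<d}E_{i+1,i}, \qquad Q=E_{1d}+\sum_{1<i<j<d} q_{ij}E_{ij},\]
where the elements $q_{ij} \in R$ are chosen to include all $2N$ generators of $R$. There is room for them, as $\binom{d-2}{2}=2N+3$. Since $P$ and $Q$ are nilpotent, we may define a ring homomorphism $\rho:\ZZ F \to S$ by
\[\rho(s)=I+P, \qquad \rho(t)=I+Q.\]

\begin{lem}
\label{l:Onto}
For every $C \in S$ there is a $\lambda \in \ZZ F$ with $\rho(\lambda)=C$ and $\rho(\overline\lambda)=0$.
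\end{lem}

\begin{proof}
Let $\mu=(t-1)(s-1)^{d-1}(t-1)$. Then $\rho(\mu)=QE_{d1}Q=E_{1d}$. So the image of $\rho$ contains every $E_{ij}=P^{i-1}E_{1d}P^{d-j}$, and every $q_{ij}E_{11}=E_{1i}QE_{j1}$. Hence $\rho$ is onto, and $\{\rho(\lambda) : \rho(\overline\lambda)=0\}$ is a two-sided ideal of $S$. It suffices to find a matrix unit in this ideal.

From $P^d=0$ we get $\rho(s^{-1}-1)^{d-1}=\pm E_{d1}$. Since $QE_{1d}=E_{1d}Q=0$, it follows that
\[\rho(\overline\mu)=\pm(I+Q)^{-1}QE_{d1}Q(I+Q)^{-1}=\pm E_{1d}.\]
The $(d,1)$ entry of $(I+P)^{-1}$ is $\pm1$, while that of $I+P$ is $0$. Thus $\lambda=\mu s^{-1}\mu$ satisfies
\[\rho(\lambda)=E_{1d}(I+P)^{-1}E_{1d}=\pm E_{1d}, \qquad \rho(\overline\lambda)=E_{1d}(I+P)E_{1d}=0. \qedhere\]
\end{proof}

\begin{dfn}
Let $S^p$ be the left $S$-module of rows of length $p$, with basis $e_1,\dots,e_p$. Let $G_p=S^p \rtimes F$, with product
\[(u,h)(u',h')=(u+\rho(h)u',hh').\]
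The {\it matrix} of a tuple $((u_1,h_1),\dots,(u_\ell,h_\ell))$ in $G_p$ is the $\ell \times p$ matrix over $S$ whose rows are $u_1,\dots,u_\ell$.
\end{dfn}

\begin{lem}
\label{l:RowOperations}
Let $p \ge m$, and let $\xx$ and $\xx'$ be $p$-tuples in $G_p$ with matrices $I_p$ and $A \oplus I_{p-m}$. If $(\xx,1^k) \sim (\xx',1^k)$, then $k \ge m$.
\end{lem}

\begin{proof}
A Nielsen move exchanges two rows, replaces $u_i$ by $-\rho(h_i^{-1})u_i$, or replaces $u_i$ by $u_i+\rho(h_i)u_j$. In each case the matrix is multiplied on the left by the image under $\rho$ of an invertible matrix over $\ZZ F$. So for some $J \in \GL_{p+k}(\ZZ F)$,
\[\rho(J)\begin{pmatrix} I_p \\ 0 \end{pmatrix}=\begin{pmatrix} A \oplus I_{p-m} \\ 0 \end{pmatrix}, \quad \text{that is,} \quad \rho(J)=\begin{pmatrix} A \oplus I_{p-m} & * \\ 0 & D \end{pmatrix}.\]
Here $D$ is a map $Y \to \GL_{kd}(\RR)$.

Because $F$ is free, $s \mapsto I+\tau P$ and $t \mapsto I+\tau Q$ define a representation $\rho_\tau:F \to \GL_d(C(Y))$ for each $\tau \in [0,1]$. The invertible matrices $\rho_\tau(J)$ form a homotopy from a constant map to $\rho(J)$. Lemma \ref{l:Class} now gives $0=\nu(\rho(J))=\nu(A)+\nu(D)$. Hence $\nu(D) \ne 0$, and so $kd \ge N=md$.
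\end{proof}

\section{The gluing map}
\label{s:Gluing}

Let $V$ be a handlebody of genus $g$ with boundary $\Sigma$. With the convention $[a,b]=aba^{-1}b^{-1}$, write
\[\pi_1(\Sigma)=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g] \rangle,\]
where the $b_i$ are meridians of $V$ and the $a_i$ give a basis of $\pi_1(V)$. We use two classical facts.
\begin{itemize}
\item Every automorphism of $\pi_1(\Sigma)$ is induced by a homeomorphism fixing the basepoint \cite[Chapter 8]{FM}.
\item Every element of $\Sp_{2m}(\ZZ)$ is induced on first homology by a homeomorphism of the closed genus $m$ surface that is the identity on a disk \cite[Theorem 6.4]{FM}. It is therefore the abelianization of an automorphism of the free group $\langle a_1,b_1,\dots,a_m,b_m \rangle$ that fixes $[a_1,b_1]\cdots[a_m,b_m]$.
\end{itemize}

\begin{dfn}
Let $W=S^g$, viewed as an abelian normal subgroup of $G_g$. For $w=(u_1,\dots,u_m;v_1,\dots,v_m) \in W^{2m}$, define $\Phi_w:\pi_1(\Sigma) \to G_g$ by
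\begin{gather*}
a_i \mapsto u_i, \qquad b_i \mapsto v_i \qquad (i \le m),\\
a_{m+1} \mapsto (e_{m+1},s), \qquad a_{m+2} \mapsto (e_{m+2},t), \qquad b_{m+1},\,b_{m+2} \mapsto 1.
\end{gather*}
This is a homomorphism, as it kills each $[a_i,b_i]$. A bijection $\Theta$ of $W^{2m}$ is {\it realizable} if there is an automorphism $\phi$ of $\pi_1(\Sigma)$ with $\Phi_w \circ \phi=\Phi_{\Theta(w)}$ for all $w$.
\end{dfn}

The realizable bijections form a group. This group contains $\Sp_{2m}(\ZZ)$: extend the automorphisms above by the identity on the last four generators, and recall that $W$ is abelian. In particular we may permute the pairs $(u_i,v_i)$, and we may {\it rotate} any one of them, replacing it by $(v_i,-u_i)$.

\begin{lem}
\label{l:Slide}
For $h \in F$ and $j \le m$, multiplying both $u_j$ and $v_j$ by $\rho(h)$ is realizable.
\end{lem}

\begin{proof}
Let $(a,b)$ and $(\alpha,\beta)$ be consecutive pairs of generators, and let $c=[a,b]$. Consider the substitutions
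\begin{align*}
\text{exchange:} \quad (a,b,\alpha,\beta) &\mapsto (c\alpha c^{-1},\ c\beta c^{-1},\ a,\ b),\\
\text{slide:} \quad (a,b,\alpha,\beta) &\mapsto c\,(\alpha a \alpha^{-1},\ \alpha b \alpha^{-1},\ \alpha,\ c^{-1}\beta)\,c^{-1},
\end{align*}
where the last conjugation applies to all four entries. Each is an automorphism of the free group on these letters. Each fixes $c[\alpha,\beta]$; for the slide this follows from $\alpha c \alpha^{-1}[\alpha,c^{-1}\beta]=[\alpha,\beta]c$. So both extend by the identity to automorphisms of $\pi_1(\Sigma)$.

Now precompose with them a homomorphism that kills every $[a_i,b_i]$. The exchange merely swaps its values on the two pairs. The slide conjugates its values on $a$ and $b$ by its value on $\alpha$, and changes nothing else. Thus the slide on pairs $m$ and $m+1$ multiplies $u_m$ and $v_m$ by $\rho(s)$. If we exchange pairs $m+1$ and $m+2$ before and after sliding, we multiply them by $\rho(t)$ instead. The lemma follows, since $s$ and $t$ generate $F$ and the first $m$ pairs may be permuted.
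\end{proof}

\begin{lem}
\label{l:Elementary}
For every $C \in S$, adding $C$ times one coordinate of $W^{2m}$ to another is realizable.
\end{lem}

\begin{proof}
Let $i \ne j$. The map that adds $u_j$ to $v_i$ and $u_i$ to $v_j$ is symplectic. Conjugating it by the map of Lemma \ref{l:Slide}, we realize
\[v_i \mapsto v_i+\rho(\lambda)u_j, \qquad v_j \mapsto v_j+\rho(\overline\lambda)u_i\]
for every $\lambda \in F$. These maps compose by adding the parameters $\lambda$, so they are realizable for every $\lambda \in \ZZ F$. By Lemma \ref{l:Onto}, one of them adds $Cu_j$ to $v_i$ and does nothing else. Conjugating by rotations, we obtain the lemma for any two coordinates in different pairs.

If $x$ and $z$ are the two coordinates of one pair, choose a coordinate $y$ in another. This is possible because $m \ge 2$. Add $z$ to $y$, add $Cy$ to $x$, subtract $z$ from $y$, and subtract $Cy$ from $x$. The net effect is to add $Cz$ to $x$.
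\end{proof}

\begin{pro}
\label{p:Manifold}
There are a closed, orientable 3-manifold $M_g$ with a genus $g$ splitting $H$, tuples $\xx$ of $H$ and $\xx'$ of $\overline H$, and a homomorphism $\Phi:\pi_1(M_g) \to G_g$, such that $\Phi(\xx)$ has matrix $I_g$ and $\Phi(\xx')$ has matrix $A \oplus I_2$.
\end{pro}

\begin{proof}
Write $w=(u;v)$, and let $(Au)_i=\sum_j A_{ij}u_j$, where the $A_{ij} \in S$ are the blocks of $A$. By Lemma \ref{l:Elementary} we may add $Au$ to $v$, and then subtract $A^{-1}v$ from $u$. After this, rotate every pair. For $e=(e_1,\dots,e_m)$ the effect is
\[(e;0) \mapsto (e;Ae) \mapsto (0;Ae) \mapsto (Ae;0).\]
Hence $\Phi_{(e;0)} \circ \phi=\Phi_{(Ae;0)}$ for some automorphism $\phi$ of $\pi_1(\Sigma)$.

Form $M_g$ by attaching a second copy of $V$ to $V$ along a homeomorphism inducing $\phi$. Let $H$ be $\Sigma$, with the first copy below it. Then $\pi_1(M_g)$ is obtained from $\pi_1(\Sigma)$ by killing all the $b_i$ and $\phi(b_i)$. These lie in the kernel of $\Phi_{(e;0)}$, which therefore descends to a homomorphism $\Phi$ on $\pi_1(M_g)$. The tuples $\xx=(a_1,\dots,a_g)$ and $\xx'=(\phi(a_1),\dots,\phi(a_g))$ are as required.
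\end{proof}

\section{Counting stabilizations.}
\label{s:Bounds}

We keep the notation of Proposition \ref{p:Manifold}.

\begin{lem}
\label{l:LowerBound}
Let $\Gamma$ be a free product of finitely many (possibly no) copies of $\pi_1(M_g)$ and of $\ZZ$. Let $\zz$ consist of the tuple $\xx$ from each factor of the first kind and a generator from each factor of the second. If $(\xx,\zz,1^k) \sim (\xx',\zz,1^k)$ in $\pi_1(M_g)*\Gamma$, then $k \ge g-2$.
\end{lem}

\begin{proof}
Map every factor $\pi_1(M_g)$ to $G_g$ by $\Phi$. Map every factor $\ZZ$ to $G_1$ by sending its generator to $(e_1,1)$. Let $p$ be the length of $(\xx,\zz)$, and include these target groups in $G_p$, using the identity on $F$ and consecutive disjoint blocks of coordinates in $S^p$. We get a homomorphism $\pi_1(M_g)*\Gamma \to G_p$ under which $(\xx,\zz)$ and $(\xx',\zz)$ have matrices $I_p$ and $A \oplus I_{p-m}$. Homomorphisms respect Nielsen moves, so Lemma \ref{l:RowOperations} gives $k \ge m=g-2$.
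\end{proof}

The three families of examples now follow.

\begin{thm}
\label{t:Flip}
Let $n \ge 4$. Some closed, orientable 3-manifold has a genus $n$ splitting $H$ such that at least $n-2$ stabilizations are needed to make $H$ equivalent to its reverse.
\end{thm}

\begin{proof}
Take $g=n$. If the splittings $H$ and $\overline H$ of $M_g$ are equivalent after $k$ stabilizations, then $(\xx,1^k) \sim (\xx',1^k)$ by Lemma \ref{l:Nielsen}. Lemma \ref{l:LowerBound}, with $\Gamma$ trivial, gives $k \ge n-2$.
\end{proof}

\begin{thm}
\label{t:Torus}
Let $n \ge 5$. Some compact, orientable 3-manifold bounded by a torus has two genus $n$ splittings that need at least $n-3$ stabilizations to become isotopic.
\end{thm}

\begin{proof}
Take $g=n-1$. Let $T$ be the splitting of $D^2 \times S^1$ by a boundary-parallel torus, and let $z$ generate $\pi_1(D^2 \times S^1)$. Then $H \# T$ and $\overline H \# T$ are genus $n$ splittings of $M_g \# (D^2 \times S^1)$, with tuples $(\xx,z)$ and $(\xx',z)$. The boundary torus lies above both, so any isotopy between their $k$-fold stabilizations is an equivalence. Lemmas \ref{l:Nielsen} and \ref{l:LowerBound} give $k \ge g-2=n-3$.
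\end{proof}

\begin{thm}
\label{t:Closed}
Let $n \ge 8$. Some closed, orientable 3-manifold has two genus $n$ splittings that need at least $\lfloor n/2 \rfloor -2$ stabilizations to become isotopic as unoriented surfaces.
\end{thm}

\begin{proof}
Take $g=\lfloor n/2 \rfloor$. For $i=1,2$ let $H_i$, $\xx_i$, $\xx_i'$ be the splitting and tuples in a copy of $M_g$. Let $H_3$ be the genus zero splitting of $S^3$ if $n$ is even, and the genus one splitting of $S^2 \times S^1$ if $n$ is odd. Accordingly, let $\zz$ be empty or a generator of $\pi_1(S^2 \times S^1)$. It is a tuple of both $H_3$ and $\overline H_3$.

In the connected sum of the three manifolds, consider the genus $n$ splittings
\[L=H_1 \# H_2 \# H_3 \quad \text{and} \quad L'=\overline H_1 \# H_2 \# H_3.\]
The reverse of $L'$ is $H_1 \# \overline H_2 \# \overline H_3$. An isotopy between the unoriented $k$-fold stabilizations of $L$ and $L'$ makes the former equivalent to a $k$-fold stabilization of either $L'$ or its reverse. By Lemma \ref{l:Nielsen},
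\[(\xx_1,\xx_2,\zz,1^k) \sim (\xx_1',\xx_2,\zz,1^k) \quad \text{or} \quad (\xx_1,\xx_2,\zz,1^k) \sim (\xx_1,\xx_2',\zz,1^k).\]
Lemma \ref{l:LowerBound} applies in the first case, and in the second after the two copies of $M_g$ are relabeled. In both cases $k \ge g-2$.
\end{proof}

\end{document}
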